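\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cO{\mathcal O}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\cM{\mathcal M}
\newcommand\cV{\mathcal V}
\newcommand\cH{\mathcal H}
\newcommand\cY{\mathcal Y}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\bA{\mathbb A}
\newcommand\bL{\mathbb L}
\newcommand\sfM{\mathsf M}
\newcommand\sfU{\mathsf U}
\newcommand\fm{\mathfrak m}
\newcommand\ext{\mathcal{E}xt}
\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\rk{rk}
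\DeclareMathOperator\ord{ord}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\vol{vol}

\title{Quot schemes on threefolds and transposition of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Quot schemes of 0-dimensional quotients of an arbitrary coherent sheaf on a smooth quasi-projective threefold over any field. We show that a sheaf and its Auslander transpose, after a free summand is added to one of them, have Quot schemes with the same class in the Grothendieck ring of varieties localized at the affine line. This lifts a formula of Gholampour and Kool from Euler characteristics to motives and removes all of its hypotheses on the sheaf. Among complex varieties of dimension at least 2, this symmetry characterizes smooth threefolds.

For a torsion free sheaf of homological dimension $\leq 1$, we also prove that the generating function of Euler characteristics is a power of the MacMahon function times a rational function, as Gholampour and Kool expected. We find the optimal denominator of its local factors.
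\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth quasi-projective threefold over a field $k$. For a coherent sheaf $\F$ on $X$, let $\Quot_X(\F,n)$ be the Quot scheme of its 0-dimensional quotients of length $n$. When $k=\C$, we write $e(\cdot)$ for the topological Euler characteristic and put
$$
Z_\F(q):=\sum_{n=0}^\infty e\big(\Quot_X(\F,n)\big)\,q^n,\qquad \sfM(q):=\prod_{n=1}^\infty(1-q^n)^{-n}.
$$
A.~Gholampour and M.~Kool \cite[Thm.~1.1]{GK} proved that
\begin{equation}\label{GK}
Z_\F(q)=\sfM(q)^{re(X)}\,Z_{\ext^1(\F,\cO_X)}(q)
\end{equation}
when $X$ is projective and $\F$ is torsion free of rank $r$ and homological dimension $\leq1$. We show that \eqref{GK} comes from an equality of motives which holds for every coherent sheaf.

Choose a presentation of $\F$ by locally free sheaves of constant rank
\begin{equation}\label{pres}
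E_1\stackrel{\phi}{\longrightarrow}E_0\longrightarrow\F\longrightarrow0.
\end{equation}
The associated Auslander transpose \cite{AB} is
$$
\Tr\F:=\coker(\phi^*:E_0^*\to E_1^*).
$$
If $\F$ has homological dimension $\leq1$, we can take $\phi$ injective, and then $\Tr\F=\ext^1(\F,\cO_X)$. Let $\bL:=[\bA^1]$ and $\cM_k:=K_0(\mathrm{Var}_k)[\bL^{-1}]$.

\begin{theorem}\label{main}
Let $\F$ be any coherent sheaf on a smooth quasi-projective threefold $X$ over a field $k$. Given a presentation \eqref{pres}, put $r:=\rk E_0-\rk E_1$ and $r_\pm:=\max(\pm r,0)$. Then for all $n$
$$
\big[\Quot_X(\cO_X^{\oplus r_-}\oplus\F,n)\big]=\big[\Quot_X(\cO_X^{\oplus r_+}\oplus\Tr\F,n)\big]\in\cM_k.
$$
In particular, if $\F$ has rank $r$ and homological dimension $\leq1$, then
$$
\big[\Quot_X(\F,n)\big]=\big[\Quot_X(\cO_X^{\oplus r}\oplus\ext^1(\F,\cO_X),n)\big]\in\cM_k.
$$
\end{theorem}

These are the ordinary classes of the Quot schemes, not virtual motives. Over $\C$ the two schemes therefore share their Hodge--Deligne polynomial, their dimension, and their number of top-dimensional components. Over a finite field they have equally many points. The direct sum turns into a product once we take Euler characteristics.

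\begin{theorem}\label{euler}
Let $k=\C$ in Theorem \ref{main}. Then
$$
Z_\F(q)=\sfM(q)^{re(X)}\,Z_{\Tr\F}(q).
$$
\end{theorem}

In the setting of \eqref{GK}, the sheaf $\ext^1(\F,\cO_X)$ has dimension $\leq1$. Gholampour and Kool expected its generating function to be rational, and announced a proof in the toric case \cite[Sect.~1]{GK}. We prove this in general. Let $Z_{\G,P}(q)$ be the generating function for quotients of $\G$ supported at a closed point $P$. The \emph{branches} of $\G$ at $P$ are the 1-dimensional components of the support of the completed stalk $\widehat\G_P$. The \emph{multiplicity} of a branch is the length of $\widehat\G_P$ at its generic point.

\begin{theorem}\label{rat}
Let $\G$ be a coherent sheaf of dimension $\leq1$ on a quasi-projective $\C$-scheme.
\begin{enumerate}
\item[\rm(1)] If the branches of $\G$ at $P$ have multiplicities $m_1,\ldots,m_l$, then
$$
Z_{\G,P}(q)\prod_{i=1}^l(1-q)(1-q^2)\cdots(1-q^{m_i})\in\Z[q].
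$$
\item[\rm(2)] The series $Z_\G(q)$ is a rational function.
\end{enumerate}
Consequently $Z_\F(q)/\sfM(q)^{re(X)}$ is rational for every rank $r$ torsion free sheaf $\F$ of homological dimension $\leq1$ on a smooth quasi-projective complex threefold $X$.
\end{theorem}

The denominator in (1) is optimal for all $m_1,\ldots,m_l$, and neither hypothesis on $\F$ can be dropped from the last statement (Remark \ref{sharp}). The remaining hypothesis of Theorem \ref{main}, that $X$ is a smooth threefold, is needed as well.

\begin{theorem}\label{converse}
Let $X$ be an integral quasi-projective $\C$-scheme of dimension $\geq2$ which is not a smooth threefold. Then there are an open subset $U\subset X$, a $2\times2$ matrix $\phi$ over $\cO(U)$, and $n\leq4$ such that
$$
e\big(\Quot_U(\coker\phi,n)\big)\neq e\big(\Quot_U(\coker\phi^*,n)\big).
$$
\end{theorem}

\subsection*{The rank 1 and rank 0 cases}

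For the ideal sheaf $I_C$ of a Cohen--Macaulay curve, \eqref{GK} is the DT/PT correspondence for Euler characteristics of J.~Stoppa and R.~P.~Thomas \cite{ST}. Theorem \ref{main} refines it to
$$
\big[\Quot_X(I_C,n)\big]=\big[\Quot_X(\cO_X\oplus(\omega_C\otimes\omega_X^{-1}),n)\big].
$$
In rank 0 there is no free summand. The theorem then says that a 2-dimensional Cohen--Macaulay sheaf $\F$ and its dual $\ext^1(\F,\cO_X)$ have Quot schemes of the same class, however singular or non-reduced their support is.

Earlier refinements of \eqref{GK} concern virtual invariants. S.~Beentjes and A.~Ricolfi \cite{BR} proved Behrend weighted versions for locally free sheaves, and for stable sheaves of homological dimension $\leq 1$ on Calabi--Yau threefolds. B.~Davison and Ricolfi \cite{DR} treated virtual motives for the ideal sheaf of a smooth curve. Those invariants differ from the ones studied here, and we know of no earlier refinement of \eqref{GK} for ordinary motives, even in rank 1.

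\subsection*{The proof}

In Section \ref{cons} we deduce Theorem \ref{euler} and reduce Theorem \ref{main} to a statement about a square matrix and its transpose. That statement is proved in Section \ref{framed}, without the Hall algebras of \cite{GK,ST}. We consider 0-dimensional modules $Q$ with a framing of $Q$ and a framing of its dual. The two Quot schemes are recovered from one function of such data by the dimensional reduction device of K.~Behrend, J.~Bryan, and B.~Szendr\H{o}i \cite{BBS}. This leaves us to compare shorter quotients of the first syzygies of $Q$ and of its dual. In dimension 3 these syzygies are again presented by a square matrix and its transpose, so induction applies. Reversing the argument gives Theorem \ref{converse}.

Section \ref{lattices} proves Theorem \ref{rat}. For reduced curves, motivic rationality theorems with explicit denominators are due to D.~Bejleri, D.~Ranganathan, and R.~Vakil \cite{BRV} and, in higher rank, to Y.~Huang and R.~Jiang \cite{HJ}. The non-reduced curves $x^uy^v=0$ were computed by Huang, Jiang, and A.~Oblomkov \cite{HJO}. From \cite{BRV,HJ} we take the idea of comparing a submodule with its span over the normalization. We describe invariant lattices by conditions on orders of polynomials, following M.~du~Sautoy and F.~Loeser \cite{dSL}. That method leads to rationality of local series of this kind, as in the work of A.~Evseev \cite[Prop.~3.1]{Evs}. What we add is the denominator, and the fact that the local factors are generically constant along the curve.

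\begin{remark}
Our proof of Theorem \ref{main} divides by a power of $\bL$. We do not know whether the equality already holds in $K_0(\mathrm{Var}_k)$.
\end{remark}

\noindent\textbf{Notation.} Sheaves are coherent and modules are finitely generated. Threefolds have pure dimension 3 but need not be connected. The length of a 0-dimensional sheaf $Q$ is $\ell(Q):=\dim_kH^0(Q)$. For a locally closed subset $Y\subset X$, we denote by $\Quot_X(\F,n)_Y$ the locally closed locus of quotients whose set theoretic support lies in $Y$. The transpose of a matrix $\phi$ is written $\phi^*$. We write $\int\cdot\,de$ for integration of constructible functions against the Euler characteristic, and use its Fubini theorem freely.

\section{Consequences and reduction to square matrices}\label{cons}

We first draw the numerical consequences of Theorem \ref{main}. We then restate the theorem in a form suited to induction.

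\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{euler}]
Let $\C^*$ act on $\Quot_X(\F_1\oplus\F_2,n)$ by scaling $\F_2$. The fixed points are the direct sums of a quotient of $\F_1$ and a quotient of $\F_2$. Hence
\begin{equation}\label{sum}
Z_{\F_1\oplus\F_2}=Z_{\F_1}Z_{\F_2}.
\end{equation}
By J.~Cheah's formula \cite{Che}, $Z_{\cO_X}=\sfM^{e(X)}$. Since $e(\bL)=1$, we may apply $e$ to Theorem \ref{main}. This gives $\sfM^{r_-e(X)}Z_\F=\sfM^{r_+e(X)}Z_{\Tr\F}$.
\end{proof}

The last statement of Theorem \ref{rat} follows from Theorem \ref{euler} and Theorem \ref{rat}(2). Indeed, a torsion free sheaf on $X$ is locally free in codimension 1, so $\ext^1(\F,\cO_X)$ has dimension $\leq1$.

\begin{remark}\label{sharp}
For the curve $C=\{x=y^m=0\}\subset\bA^3$, counting monomial ideals gives $Z_{\cO_C,0}=\prod_{j=1}^m(1-q^j)^{-1}$. Take such curves $C_i$ of multiplicities $m_i$ along distinct lines through the origin, and let $\F=\bigoplus_iI_{C_i}$. Then $\G=\ext^1(\F,\cO)\cong\bigoplus_i\cO_{C_i}$. By the punctual version of \eqref{sum}, the polynomial in Theorem \ref{rat}(1) equals 1.

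The ideal sheaf of a point is torsion free of homological dimension 2, and it has $Z_\F/\sfM^{e(X)}=(1-\sfM^{-1})/q$. The structure sheaf of a plane in $\bA^3$ has homological dimension 1, and it has $Z_\F=\prod_{n}(1-q^n)^{-1}$. Neither series is rational.
\end{remark}

\subsection{Reduction to square matrices}

We use two standard facts about $k$-schemes of finite type, see \cite[Ch.~2]{CNS}. Both are proved by spreading out from a generic point and Noetherian induction.
\begin{itemize}
\item[(A)] If a morphism $V\to V'$ is bijective on $k'$-valued points for every field extension $k'/k$, then $[V]=[V']$.
\item[(B)] If $V\to S$ and $V'\to S$ satisfy $[V_s]=[V'_s]$ in $\cM_{k(s)}$ for every point $s\in S$, closed or not, then $[V]=[V']$ in $\cM_k$.
\end{itemize}

If $Y=Y_1\sqcup\cdots\sqcup Y_p$ is a partition into locally closed subsets, then a quotient supported in $Y$ is uniquely a direct sum of quotients supported in the $Y_i$. So (A) gives
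\begin{equation}\label{cut}
\big[\Quot_X(\F,n)_Y\big]=\sum_{n_1+\cdots+n_p=n}\ \prod_{i=1}^p\big[\Quot_X(\F,n_i)_{Y_i}\big].
\end{equation}
This holds on any quasi-projective scheme $X$.

We call $(\F,\F')$ a \emph{transposed pair} if $X$ is covered by affine open subsets on each of which $\F\cong\coker\phi$ and $\F'\cong\coker\phi^*$ for some \emph{square} matrix $\phi$. No compatibility on overlaps is required.

\begin{theorem}\label{key}
Let $(\F,\F')$ be a transposed pair on a smooth quasi-projective threefold $X$ over a field $k$. Then for all $n$ and all locally closed $Y\subset X$
\begin{equation}\label{keyeq}
\big[\Quot_X(\F,n)_Y\big]=\big[\Quot_X(\F',n)_Y\big]\in\cM_k.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Locally the map $\phi$ in \eqref{pres} is a matrix. It becomes square when we add $r_+$ zero columns and $r_-$ zero rows. The new matrix has cokernel $\cO_X^{\oplus r_-}\oplus\F$, and its transpose has cokernel $\cO_X^{\oplus r_+}\oplus\Tr\F$. Now apply Theorem \ref{key} with $Y=X$.
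\end{proof}

We will prove Theorem \ref{key} by induction on $n$, for all fields at once. The case $n=0$ is trivial.

\begin{proposition}\label{affine}
Assume Theorem \ref{key} for lengths $<n$. Assume also that \eqref{keyeq} holds for length $n$ whenever $X=\Spec A$, $\F=\coker\phi$, and $\F'=\coker\phi^*$ for a square matrix $\phi$ over $A$. Then Theorem \ref{key} holds for length $n$.
\end{proposition}

\begin{proof}
Partition $Y$ into finitely many locally closed $Y_i$, each inside an affine open $U_i$ on which the pair is given by a square matrix. We have $\Quot_X(\F,n_i)_{Y_i}=\Quot_{U_i}(\F|_{U_i},n_i)_{Y_i}$, and likewise for $\F'$. So the right-hand sides of \eqref{cut} for $\F$ and $\F'$ agree factor by factor.
\end{proof}

\section{Doubly framed modules and Quot schemes}\label{framed}

In the first three subsections, $X=\Spec A$ is a smooth affine threefold over $k$. For a 0-dimensional $A$-module $Q$, let $Q^\vee:=\Hom_k(Q,k)$ with its natural $A$-module structure.

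\subsection{Key lemma}

This is the only step of the proof of Theorem \ref{key} which uses that $X$ is a smooth threefold.

\begin{lemma}\label{syz}
Let $Q$ be a 0-dimensional $A$-module, and let $v:A^b\to Q$ and $w:A^b\to Q^\vee$ be surjections. Then $(\ker v,\ker w)$ is a transposed pair.
\end{lemma}

\begin{proof}
Matrices and isomorphisms over a local ring extend to a neighbourhood. So we may localize at a closed point, and assume that $A$ is regular local of dimension 3. Take a minimal free resolution
$$
0\to A^{b_3}\to A^{b_2}\stackrel{\psi}{\longrightarrow}A^{b_1}\to A^{b_0}\to Q\to0,
$$
where all $b_i$ are zero if $Q=0$. Since $\Ext^i(Q,A)=0$ for $i<3$, the dual complex is a minimal free resolution of $\Ext^3(Q,A)$. On modules of finite length, both $\Ext^3(\cdot,A)$ and $\Hom_k(\cdot,k)$ are isomorphic to Matlis duality \cite[Ch.~21]{Eis}. Hence $\Ext^3(Q,A)\cong Q^\vee$.

A surjection from a free module is the direct sum of a minimal one and a zero map. Therefore
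$$
\ker v\cong\coker\psi\oplus A^{b-b_0},\qquad\ker w\cong\coker\psi^*\oplus A^{b-b_3}.
$$
Add $b-b_0$ zero rows and $b-b_3$ zero columns to $\psi$. The resulting matrix presents $\ker v$, and its transpose presents $\ker w$. Its size is $(b_1+b-b_0)\times(b_2+b-b_3)$. It is square because $b_0-b_1+b_2-b_3=\rk Q=0$.
\end{proof}

\subsection{The spaces of triples}

Fix a locally closed $Y\subset X$ and a $b\times b$ matrix $\phi=(\phi_{ij})$ over $A$. A \emph{triple} $(Q,v,w)$ consists of a 0-dimensional module $Q$ supported in $Y$ and elements
$$
v=(v_1,\ldots,v_b)\in Q^b,\qquad w=(w_1,\ldots,w_b)\in(Q^\vee)^b.
$$
We also view $v$ and $w$ as maps $A^b\to Q$ and $A^b\to Q^\vee$. We need three moduli spaces of triples with $\ell(Q)=n$.
\begin{itemize}
\item $\cV_n^+$ parametrizes triples with $v$ surjective. The map $(Q,v,w)\mapsto(Q,v)$ makes it a vector bundle of rank $bn$ over $\Quot_X(\cO_X^{\oplus b},n)_Y$.
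\item $\cV_n^-$ parametrizes triples with $w$ surjective. The map $(Q,v,w)\mapsto(Q^\vee,w)$ makes it a vector bundle of rank $bn$ over the same base.
\item $\cV_n^0$ parametrizes triples with both maps surjective. It is open in $\cV_n^+$ and in $\cV_n^-$.
\end{itemize}
All three carry the regular function
\begin{equation}\label{W}
W_\phi(Q,v,w):=\sum_{i,j}w_j(\phi_{ij}v_i).
\end{equation}
For any scheme $V$ on which $W_\phi$ is defined, put
$$
\langle V\rangle:=\big[\{W_\phi=0\}\big]-\big[\{W_\phi=1\}\big]\in\cM_k.
$$

\begin{lemma}\label{dimred}
We have
$$
\langle\cV_n^+\rangle=\bL^{bn}\big[\Quot_X(\coker\phi,n)_Y\big],\qquad\langle\cV_n^-\rangle=\bL^{bn}\big[\Quot_X(\coker\phi^*,n)_Y\big].
$$
\end{lemma}

\begin{proof}
The function $W_\phi$ is linear on the fibres of $\cV_n^+$. It vanishes on the fibre over $(Q,v)$ exactly when $\sum_i\phi_{ij}v_i=0$ for all $j$, that is, when $v$ factors through $\coker\phi$. This locus contributes $\bL^{bn}$ times its class. Over its complement, both level sets are Zariski locally trivial $\bA^{bn-1}$-bundles, and they cancel.

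The same argument applies to $\cV_n^-$. There $W_\phi$ vanishes on a fibre exactly when $\sum_j\phi_{ij}w_j=0$ for all $i$, that is, when $w$ factors through $\coker\phi^*$.
\end{proof}

\subsection{Proof of equation \eqref{keyeq}}

\begin{proof}[Proof of Theorem \ref{key}]
Assume the theorem for lengths $<n$ over all fields. By Proposition \ref{affine} and Lemma \ref{dimred}, it suffices to show $\langle\cV_n^+\rangle=\langle\cV_n^-\rangle$.

\medskip\noindent\textbf{Step 1:} We decompose both spaces. For $0\leq m\leq n$, let $(Q_0,v_0,w_0)$ be the universal triple over $\cV_m^0$. Since $Q_0$ and $Q_0^\vee$ are flat over $\cV_m^0$, the kernels of $v_0$ and $w_0$ commute with base change. Let
$$
H_m^+\to\cV_m^0,\qquad H_m^-\to\cV_m^0
$$
be the relative Quot schemes of length $n-m$ quotients, supported in $Y$, of $\ker v_0$ and $\ker w_0$ respectively. We pull back $W_\phi$ from $\cV_m^0$ to $H_m^\pm$.

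A point of $H_m^+$ is a triple $(Q_0,v_0,w_0)$ with a submodule $N\subset\ker v_0$ of colength $n-m$. Put $Q:=A^b/N$ and let $v$ be the quotient map. Let $w$ be the composition of $w_0$ with the inclusion $Q_0^\vee\hookrightarrow Q^\vee$. This works in families, and defines a morphism
\begin{equation}\label{strat}
\bigsqcup_{m=0}^nH_m^+\longrightarrow\cV_n^+.
\end{equation}
It preserves $W_\phi$, because the functionals $w_j$ factor through $Q_0$.

The morphism \eqref{strat} is bijective on points with values in any field. Indeed, given $(Q,v,w)$, the submodule $Q_0^\vee\subset Q^\vee$ must be the image of $w$. This determines $w_0$, the quotient $Q\twoheadrightarrow Q_0$, and $v_0$, while $N$ must be $\ker v$. These data do define a preimage. We apply (A) to the two level sets of $W_\phi$, and then repeat the argument with $(Q,v)$ and $(Q^\vee,w)$ exchanged. The result is
\begin{equation}\label{decomp}
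\langle\cV_n^\pm\rangle=\sum_{m=0}^n\langle H_m^\pm\rangle.
\end{equation}

\noindent\textbf{Step 2:} We compare the terms of \eqref{decomp}. For $m=0$, both $H_0^+$ and $H_0^-$ equal $\Quot_X(\cO_X^{\oplus b},n)_Y$, with $W_\phi=0$.

Let $m\geq1$ and let $s$ be any point of $\cV_m^0$. By Lemma \ref{syz} over the field $k(s)$, the kernels of $v_0$ and $w_0$ at $s$ form a transposed pair on $X_{k(s)}$. Since $n-m<n$, the induction hypothesis gives
$$
[(H_m^+)_s]=[(H_m^-)_s]\in\cM_{k(s)}.
$$
Applying (B) over the subschemes $\{W_\phi=0\}$ and $\{W_\phi=1\}$ of $\cV_m^0$ yields $\langle H_m^+\rangle=\langle H_m^-\rangle$. Hence $\langle\cV_n^+\rangle=\langle\cV_n^-\rangle$.
\end{proof}

\subsection{Other varieties}

\begin{proof}[Proof of Theorem \ref{converse}]
If $\dim X=2$, let $P$ be a smooth closed point. Otherwise $X$ has a closed point $P$ of embedding dimension $\geq4$. Let $(B,\fm)$ be the local ring at $P$, and let $x_1,\ldots,x_d$ be minimal generators of $\fm$. Write $\mu(\cdot)$ for the minimal number of generators of a $B$-module.

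\medskip\noindent\textbf{Step 1:} Let $J:=(x_1^2,x_1x_2,x_2^2,x_3,\ldots,x_d)$ and $Q:=B/J$. Then $\ell(Q)=3$ and $\mu(Q^\vee)=2$. Choose surjections $v:B^2\to Q$ and $w:B^2\to Q^\vee$. We claim that
\begin{equation}\label{mu}
\mu(\ker v)\neq\mu(\ker w).
\end{equation}
We have $\ker v\cong B\oplus J$, so $\mu(\ker v)\leq d+2$. The module $\ker w$ has colength 1 in $\fm B^2$, so $\mu(\ker w)\geq2d-1$. This proves \eqref{mu} for $d\geq4$. At a smooth point of a surface, the minimal resolution $0\to B^2\to B^3\to B$ of $Q$ and its dual give $\mu(\ker v)=4$ and $\mu(\ker w)=3$.

\medskip\noindent\textbf{Step 2:} Let $\Omega$ be the vector space of $2\times2$ matrices over $B/\fm^4$. The locus $\Quot(\coker\phi,4)_P$ depends only on the image of $\phi$ in $\Omega$. Formula \eqref{W} defines a linear form $\phi\mapsto W_\phi(Q,v,w)$ on $\Omega$. Let $\chi:\Omega\to\Z$ be $1$ where this form is $0$, let it be $-1$ where the form is $1$, and let it be $0$ elsewhere. The integral of $\chi$ over a linear subspace is 1 if the form vanishes on the subspace, and 0 otherwise.

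For a submodule $N\subset B^2$ of colength 4, consider the subspace of matrices whose columns lie in $N$. The form vanishes on it exactly when $w_1$ and $w_2$ kill the submodule $v(N)$. As $w_1,w_2$ generate $Q^\vee$, this means $N\subset\ker v$. Such $N$ have colength 1 in $\ker v$, so they form a projective space of dimension $\mu(\ker v)-1$. Fubini's theorem gives
$$
\int_\Omega\chi(\phi)\,e\big(\Quot(\coker\phi,4)_P\big)\,de=\mu(\ker v).
$$
Symmetrically, the integral with $\phi^*$ in place of $\phi$ in the Quot scheme equals $\mu(\ker w)$.

By \eqref{mu}, the two punctual Euler characteristics differ for some $\phi$. Lift this matrix to an open neighbourhood $U'$ of $P$. By \eqref{cut}, the series $Z_{\coker\phi}$ and $Z_{\coker\phi^*}$ cannot agree modulo $q^5$ on both $U'$ and $U'\setminus\{P\}$.
\end{proof}

\section{Lattice calculation}\label{lattices}

This section proves parts (1) and (2) of Theorem \ref{rat}. Throughout, $O:=\C[\![t]\!]$ and $K:=\C(\!(t)\!)$, and $\ord$ is the $t$-adic valuation.

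\subsection{A vanishing lemma}

A \emph{cylinder} $C\subset O^d$ is the preimage of a constructible subset $C_n\subset(O/t^n)^d$. Its Euler characteristic $e(C):=e(C_n)$ and its motivic volume $\vol(C):=[C_n]\bL^{-nd}$ do not depend on $n$. Let $\cH\subset K[x_1,\ldots,x_d]$ be a finite set. We call a cylinder an \emph{$\cH$-cylinder} if membership of $x$ depends only on the values $\ord h(x)\in\Z\cup\{\infty\}$ for $h\in\cH$.

The next lemma says that an equation which holds to sufficiently high order may be imposed to any order, without changing the Euler characteristic. The idea is familiar from the work of J.~Denef and Loeser on truncated arcs \cite{DL} and from the motivic Serre invariant \cite{LS}.

\begin{lemma}\label{vanish}
There is a constant $c_\cH$ with the following property. If $C$ is an $\cH$-cylinder, $h\in\cH$, and $\ord h>c_\cH$ on $C$, then for every integer $D$
$$
e(C)=e\big(C\cap\{\ord h\geq D\}\big).
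$$
Moreover, suppose $\cH\subset\cO(B)[x_1,\ldots,x_d]$ for a non-empty open $B\subset\bA^1$, and take $O=\widehat\cO_{B,p}$. Then $c_\cH=0$ works for all but finitely many $p\in B$.
\end{lemma}

\begin{proof}
After discarding zero and multiplying by powers of $t$, we may assume that $\cH$ consists of non-zero elements of $O[x_1,\ldots,x_d]$. By \cite{Hir}, the divisor of $t\prod_{h\in\cH}h$ has a log resolution $\pi:\cY\to\bA^d_O$. Thus $\cY$ is regular, $\pi$ is proper and an isomorphism off this divisor, and the preimage $\bigcup_iE_i$ of the divisor has strict normal crossings. Call $E_i$ vertical if it lies in $\{t=0\}$, and horizontal otherwise. Let $n_i(h)$ be the multiplicity of $h$ along $E_i$. Define $c_\cH$ as the maximum of $n_i(h)$ over all $h\in\cH$ and all vertical $E_i$. It suffices to prove that $C^a:=C\cap\{\ord h=a\}$ has Euler characteristic zero for each integer $a>c_\cH$.

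Since $\ord t=1$, an $O$-point of $\cY$ meets exactly one vertical component $E_v$, and $t$ has multiplicity 1 along it. Near such a point $\cY$ is smooth over $O$, and the horizontal components are coordinate hyperplanes for \'etale coordinates over $O$. The Jacobian of $\pi$ vanishes only along the $E_i$, say with multiplicities $\kappa_i\geq0$. If the point has finite contact orders $\rho_i>0$ with the horizontal components indexed by $J$, and misses the others, then
\begin{equation}\label{orders}
\ord h'=n_v(h')+\sum_{i\in J}n_i(h')\rho_i\qquad\text{for all }h'\in\cH.
\end{equation}
So its image lies in $C^a$ exactly when $\rho$ belongs to a certain subset $\Delta_{v,J}\subset\Z_{>0}^J$.

Away from sets of volume zero, $\pi$ is bijective on $O$-points. The change of variables formula \cite[Thm.~8.0.5]{Seb} says that $\vol(C^a)$ is the motivic integral of $\bL^{-\ord\mathrm{Jac}\,\pi}$ over $\pi^{-1}(C^a)$. Explicitly, in the dimensional completion of $\cM_\C$,
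$$
\vol(C^a)=\sum_{v,J}[E^\circ_{v,J}]\,\bL^{-d-\kappa_v}(\bL-1)^{|J|}\sum_{\rho\in\Delta_{v,J}}\bL^{-\sum_{i\in J}(\kappa_i+1)\rho_i}.
$$
Here $v$ runs over the vertical components of multiplicity 1, and $E^\circ_{v,J}$ is the locus lying on exactly the components indexed by $\{v\}\cup J$.

Apply the virtual Poincar\'e polynomial, normalized so that $\bL\mapsto z^2$ and its value at $z=1$ is $e(\cdot)$. We get an identity in $\Z(\!(z^{-1})\!)$, all of whose terms converge for real $z>1$. If $\Delta_{v,J}\neq\varnothing$, then $a>n_v(h)$ and \eqref{orders} force $n_i(h)>0$ for some $i\in J$. Thus $\rho_i\leq a$ on all of $\Delta_{v,J}$, and the inner sum is at most $a(z^2-1)^{1-|J|}$. Each of the finitely many terms therefore tends to 0 as $z\to1^+$. The left-hand side tends to $e(C^a)$, so $e(C^a)=0$.

For the last statement, take a log resolution of the divisor of $\prod_{h\in\cH}h$ on $\bA^d\times B$. Remove finitely many points from $B$, so that the resolution and all intersections of components of the total transform are smooth over $B$. Its base change to $\widehat\cO_{B,p}$ can then serve as $\cY$, and $n_v(h)=0$ for every vertical component.
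\end{proof}

We parametrize lattices as follows. Let $\sfU_m(O)\subset\mathrm{GL}_m(O)$ be the group of matrices which are upper unitriangular modulo $t$. For $\nu\in\Z_{\geq0}^m$, write $t^\nu:=\mathrm{diag}(t^{\nu_1},\ldots,t^{\nu_m})$ and $|\nu|:=\sum_a\nu_a$. By the Bruhat decomposition of the affine Grassmannian, each submodule of finite colength of $O^m$ has the form
\begin{equation}\label{bruhat}
g\,t^\nu O^m,\qquad g\in\sfU_m(O),
\end{equation}
for a unique $\nu$. Its colength is $|\nu|$. The group acts on each orbit through a unipotent algebraic quotient, so the fibres of the orbit map are affine spaces after truncation. Hence the integral of a constructible function over an orbit equals the integral of its pull-back over $\sfU_m(O)$.

\subsection{The local factors}

\begin{proof}[Proof of Theorem \ref{rat}(1)]
Let $G:=\widehat\G_P$, and let $R$ be the completed local ring at $P$ modulo the annihilator of $G$. If $G$ has finite length, the series is a polynomial. Otherwise a choice of parameter $t$ makes $R$ a finite $O$-algebra. Below, $T$ runs over a fixed finite set of generators of this algebra.

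\medskip\noindent\textbf{Step 1:} We set up coordinates. The ring $R[1/t]$ is a product of Artinian local $K$-algebras, one for each branch. By Hensel's lemma, the $i$th factor contains a field $K_i\supset K$ which maps isomorphically to its residue field. We have $K_i=\C(\!(s_i)\!)$ with $s_i^{\epsilon_i}=t$. Put $O_i:=\C[\![s_i]\!]$ and $\widetilde O:=\prod_iO_i\subset R[1/t]$. Then
$$
V:=G[1/t]\cong\bigoplus_iK_i^{m_i}.
$$
Each $T$ acts on $V$ by a block diagonal matrix $\overline T$, whose $i$th block has entries in $K_i$. We choose the bases so that the image $\overline G$ of $G$ lies in $\Lambda:=\bigoplus_iO_i^{m_i}$, and we index them by $I=\bigsqcup_iI_i$.

Let $\tau$ be the $O$-torsion of $G$. Fix an $O$-linear splitting $G=\overline G\oplus\tau\subset V\oplus\tau$. Then
$$
T(x,y)=(\overline Tx,\ \theta_T(x)+Ty)
$$
for an $O$-linear map $\theta_T:\overline G\to\tau$. For an $O$-submodule $N\subset V\oplus\tau$, let $\widetilde N\subset V$ be the $\widetilde O$-span of its projection to $V$. Some power of $t$ kills $\tau$, and some power of $t$ multiplies $\widetilde O$ into the image of $R$. So we can fix $c_0\geq 1$ such that
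\begin{itemize}
\item[(a)] $t^{c_0}\widetilde N\subset N$ for every $R$-submodule $N\subset G$;
\item[(b)] $t^{c_0}\Lambda\subset\overline G$, and every $\theta_T$ vanishes on $t^{c_0}\Lambda$;
\item[(c)] $t^{c_0}\overline T\Lambda\subset\Lambda$ for every $T$.
\end{itemize}

Let $\sfU:=\prod_i\sfU_{m_i}(O_i)$. For $\nu\in\Z_{\geq0}^I$, let $s^\nu$ be the diagonal matrix with entry $s_i^{\nu_a}$ at $a\in I_i$. For $g\in\sfU$ and $j\in\Z$, define
$$
\Phi(g,\nu,j):=\big\{R\text{-submodules }N\subset G\ :\ \widetilde N=gs^\nu\Lambda,\ \ \ell(G/N)=|\nu|+j\big\}.
$$
For $N$ in this set we have
\begin{equation}\label{j}
j=\ell\big((\widetilde N\oplus\tau)/N\big)-\ell(\Lambda/\overline G).
\end{equation}
By (a), only finitely many $j$ occur. Applying \eqref{bruhat} to each block of $\widetilde N$ gives
\begin{equation}\label{Zf}
Z_{\G,P}(q)=\sum_{\nu,j}f(\nu,j)\,q^{|\nu|+j},\qquad f(\nu,j):=\int_{\sfU}e\big(\Phi(g,\nu,j)\big)\,de.
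\end{equation}

Let $c$ be a large constant, independent of $\nu$ and $j$. Suppose that a non-empty subset $S$ of one block $I_i$ satisfies
\begin{equation}\label{gap}
\nu_a\geq c\quad(a\in S),\qquad\quad\nu_a-\nu_b\geq c\quad(a\in S,\ b\in I_i\setminus S).
\end{equation}
Let $1_S$ be the indicator vector of $S$. Steps 2 and 3 will show that
\begin{equation}\label{shift}
f(\nu+1_S,j)=f(\nu,j).
\end{equation}

\noindent\textbf{Step 2:} We show that, under \eqref{gap} and for any $D$, the integral in \eqref{Zf} may be restricted to
$$
\sfU^D:=\big\{g\in\sfU\ :\ (g^{-1}\overline Tg)_{ab}\in t^DO_i\ \text{ for all }T,\ a\in S,\ b\in I_i\setminus S\big\}.
$$
Choose an $O$-linear surjection $\sigma:O^n\to G$, with induced map $\overline\sigma:O^n\to V$. Choose a matrix $\omega$ whose columns generate $\ker\sigma$, and lifts $\widehat T$ of the operators $T$ to $O^n$. For $\lambda\in\Z_{\geq0}^n$ with $|\lambda|=|\nu|+j$, let $C_\lambda$ be the set of $(u,g)\in\sfU_n(O)\times\sfU$ such that $ut^\lambda O^n=\sigma^{-1}(N)$ for some $N\in\Phi(g,\nu,j)$. This condition says precisely that
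\begin{itemize}
\item the matrices $t^{-\lambda}u^{-1}\omega$ and $t^{-\lambda}u^{-1}\widehat Tut^\lambda$ are integral;
\item for each branch, the corresponding block of rows of $s^{-\nu}g^{-1}\overline\sigma ut^\lambda$ is integral and has a maximal minor which is a unit.
\end{itemize}

Identify each $O_i$ with $O^{\epsilon_i}$ using the basis $1,s_i,\ldots,s_i^{\epsilon_i-1}$. The valuation of an element of $K_i$ is determined by the orders of its coordinates. Let $\cH$ consist of the coordinates of the entries of
$$
u-1,\quad g-1,\quad\adj(u)\omega,\quad\adj(u)\widehat Tu,\quad\adj(g)\overline Tg,\quad\adj(g)\overline\sigma u,
$$
and of the maximal minors of the blocks of the last matrix. Here $\adj$ is the adjugate, taken blockwise for $g$. This finite set of polynomials does not depend on $\nu,j,\lambda$. The determinants of $u$ and of the blocks of $g$ are units, so every $C_\lambda$ is an $\cH$-cylinder.

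On $C_\lambda$, the lattice $gs^\nu\Lambda=\widetilde N$ is stable under $\overline T$. So $(g^{-1}\overline Tg)_{ab}$ is divisible by $s_i^{\nu_a-\nu_b}$, hence by $s_i^c$, for $a\in S$ and $b\in I_i\setminus S$. For large $c$, all coordinates of the corresponding entries of $\adj(g)\overline Tg$ thus have order $>c_\cH$. Applying Lemma \ref{vanish} to these coordinates one at a time gives
$$
e(C_\lambda)=e\big(C_\lambda\cap\{g\in\sfU^D\}\big).
$$
Sum over $\lambda$ and integrate first over $u$, using \eqref{bruhat}. We obtain
\begin{equation}\label{restricted}
f(\nu,j)=\int_{\sfU^D}e\big(\Phi(g,\nu,j)\big)\,de.
\end{equation}
The same formula holds for $\nu+1_S$, which also satisfies \eqref{gap}.

\medskip\noindent\textbf{Step 3:} Assume $c\geq2\epsilon_ic_0$. Take $D\geq c_0+|\nu|+1$ and $g\in\sfU^D$. Put $\Gamma:=gs^\nu\Lambda$, and let $\gamma$ act as $gs^{1_S}g^{-1}$ on $V$ and as the identity on $\tau$. We claim that $N\mapsto\gamma N$ is an isomorphism
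$$
\Phi(g,\nu,j)\cong\Phi(g,\nu+1_S,j).
$$
The map $\gamma$ identifies the space of $O$-submodules $N$ satisfying
$$
t^{c_0}\Gamma\subset N\subset\Gamma\oplus\tau,\qquad\widetilde N=\Gamma
$$
with the analogous space for $\gamma\Gamma=gs^{\nu+1_S}\Lambda$. It preserves the right-hand side of \eqref{j}. By (a), these two spaces contain the two sets in the claim. It remains to check that $N$ is an $R$-submodule of $G$ if and only if $\gamma N$ is.

Since $\nu_a\geq c$ for $a\in S$, we have $(\gamma-1)\Gamma\subset t^{c_0}\Lambda$. By (b), $N\subset G$ is therefore equivalent to $\gamma N\subset G$. Suppose these inclusions hold. Using (b) again, we find for $(x,y)\in N$
\begin{equation}\label{comm}
(\gamma^{-1}T\gamma-T)(x,y)=\big((\gamma^{-1}\overline T\gamma-\overline T)x,\ 0\big).
\end{equation}
Write $\alpha:=g^{-1}\overline Tg$. In the basis of $\Gamma$ given by the columns of $gs^\nu$, the only possibly non-zero entries of $\gamma^{-1}\overline T\gamma-\overline T$ are
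$$
(s_i^{-1}-1)\,s_i^{\nu_b-\nu_a}\alpha_{ab}\qquad\text{and}\qquad(s_i-1)\,s_i^{\nu_a-\nu_b}\alpha_{ba},
$$
with $a\in S$ and $b\in I_i\setminus S$. The first lies in $t^{c_0}O_i$ by the choice of $D$. The second lies in $t^{c_0}O_i$ by (c) and \eqref{gap}. Thus \eqref{comm} belongs to $t^{c_0}\Gamma\subset N$. It follows that $N$ is $T$-stable if and only if $\gamma N$ is. This proves the claim, and \eqref{shift} follows from \eqref{restricted}.

\medskip\noindent\textbf{Step 4:} We sum the series \eqref{Zf}. In each block, sort the entries of $\nu$ in decreasing order, breaking ties by the index. This partitions $\Z_{\geq0}^I$ into finitely many regions. Fix a region. For $1\leq p\leq m_i$, let $\delta_{i,p}$ be the $p$th sorted entry of the $i$th block minus the next one, where the entry after the last is 0. The $\delta_{i,p}$ range independently, each over $\Z_{\geq0}$ or $\Z_{\geq1}$, and
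$$
|\nu|=\sum_{i,p}p\,\delta_{i,p}.
$$
Raising $\delta_{i,p}$ by one adds $1_S$ to $\nu$, where $S$ indexes the first $p$ sorted entries of the $i$th block. By \eqref{shift}, $f(\nu,j)$ depends only on $j$ and the numbers $\min(\delta_{i,p},c)$. So the sum over the region becomes a polynomial after multiplication by $\prod_{i,p}(1-q^p)$.
\end{proof}

\subsection{The global series}

\begin{proof}[Proof of Theorem \ref{rat}(2)]
By \eqref{cut} and part (1), we may remove finitely many points from the scheme theoretic support of $\G$. By Noether normalization, we may thus assume that the support has a finite map $\pi$ to a non-empty open $B\subset\bA^1$, and that $\pi_*\G$ is free, say of rank $m$. The module structure of $\G$ is then given by finitely many $m\times m$ matrices $T$ over $\cO(B)$.

For $p\in B$, the quotients supported over $p$ have generating function
$$
Z_p(q):=\prod_{P\in\pi^{-1}(p)}Z_{\G,P}(q),
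$$
which is rational by part (1). Taking $O=\widehat\cO_{B,p}$ in \eqref{bruhat}, we also have
$$
Z_p(q)=\sum_{\nu\in\Z_{\geq0}^m}q^{|\nu|}\ e\big\{g\in\sfU_m(O):\ord(\adj(g)Tg)_{ab}\geq\nu_a-\nu_b\text{ for all }T,a,b\big\}.
$$
Only the pairs with $\nu_a>\nu_b$ impose a condition. Let $\cH$ consist of the entries of $g-1$ and of all $\adj(g)Tg$. For all but finitely many $p$, Lemma \ref{vanish} holds with $c_\cH=0$. For such $p$, any choice of positive lower bounds at these pairs gives the same Euler characteristic, since all the bounds can be raised to a common $D$. Taking them all equal to 1, we see that the term indexed by $\nu$ is $q^{|\nu|}$ times the Euler characteristic of
$$
\big\{g\in\mathrm{GL}_m(\C)\text{ upper unitriangular}\ :\ (g^{-1}T(p)g)_{ab}=0\text{ for all }T\text{ whenever }\nu_a>\nu_b\big\}.
$$
As $\nu$ varies, only finitely many families of varieties over $B$ appear here. The Euler characteristic of the fibres of each family is constant outside a finite set. After shrinking $B$, the whole series $Z_p(q)$ is therefore independent of $p$.

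Finally, stratify the Quot schemes by the image in $B$ of the support of the quotient. The space of $j$-element subsets of $B$ has Euler characteristic $\binom{e(B)}{j}$. Hence
$$
Z_\G(q)=\sum_{j=0}^\infty\binom{e(B)}{j}\big(Z_p(q)-1\big)^j=Z_p(q)^{e(B)},
$$
which is rational.
\end{proof}

\end{document}
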